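\documentclass[12pt,reqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Prob}{\operatorname P}
\newcommand{\Nm}{\operatorname N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Irreducibility of random cyclotomic integers with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the factorization of $x=\sum_{i=0}^{p-1}\xi_i\zeta^i$ in the ring $\Z[\zeta]$, where $\zeta$ is a root of unity of prime order $p$ and the $\xi_i$ are independent and identically distributed bounded integers. We show that $x$ is irreducible with probability tending to one as $p\to\infty$, and we determine the probability of the contrary event up to an error $O(1/p)$. The result is unconditional. It holds under an entropy condition that is met by the uniform distribution on any fixed number $M\ge2$ of consecutive integers, and so it settles the analogue of the Odlyzko--Poonen conjecture for cyclotomic integers with coefficients $0$ and $1$. We further show that the number of prime ideal factors of $x$ diverges, so that almost all such elements are irreducible without being prime.
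\end{abstract}

\section{Introduction}
Our goal is to carry the study of irreducibility of random polynomials over to rings of algebraic integers of large degree. Such rings generally lack unique factorization, and an element may be irreducible while having many prime ideal factors. It is then natural to ask how often an element with small random coefficients can be written as a product of two non-units.

Earlier work on questions of this kind falls into two groups. In the first, the field is fixed and the elements grow. R\'emond (1966) showed that irreducible elements then have density zero; see also Pollack (2017). In the second, the coefficients stay bounded and the degree grows. Odlyzko and Poonen (1993) conjectured that almost all polynomials with coefficients $0$ and $1$ and constant term $1$ are irreducible. Konyagin (1999) obtained a lower bound for their proportion, Breuillard and Varj\'u (2019) proved the conjecture under the Riemann hypothesis for Dedekind zeta functions, and Bary-Soroker et al.\ (2023) treated longer intervals of coefficients unconditionally. The conjecture was recently proved by Kogler (2026).

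These results concern $\Z[X]$. The corresponding question for $\Z[\zeta]$ arises in the recovery of a periodic sequence from its Fourier magnitudes, where factorizations produce ambiguous solutions (Rosenblatt and Seymour, 1982). Elser (2003) studied this mechanism for binary elements of $\Z[\zeta]$ and found numerically that ambiguities become rare as $p$ grows, and Elser (2016) singled out the need to bound them. We are not aware of any published result showing that a positive proportion of binary cyclotomic integers are irreducible.

In this paper, we prove that almost all of them are irreducible, and that the same holds for a general class of coefficient distributions. Up to an error $O(1/p)$, the only obstruction is divisibility by $1-\zeta$.

Our theorem may be compared with the main result of Kogler (2026). A factorization in $\Z[X]$ gives one in $\Z[\zeta]$, but not conversely. In $\Z[\zeta]$ both factors may have full degree and arbitrarily large coefficients, and there are infinitely many units. The counting argument modulo $2$ and $4$ that succeeds for polynomials relies on the degrees of the factors adding up, and is not available here. We use instead a reverse Minkowski theorem for ideal lattices, a count of cyclotomic numbers of bounded height, and a large deviation bound for Fourier coefficients.

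Section~\ref{sec:main} contains our assumptions and results, along with a description of the method. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:conc} discusses the cases that remain open. The proofs are collected in the Appendix, after the references.

\section{Statement of problem and main results}\label{sec:main}
We begin with notation. Let $p$ be an odd prime, $n=p-1$, $m=n/2$, $\zeta=e^{2\pi\mathbf i/p}$, $K=\mathbb Q(\zeta)$ and $\cO=\Z[\zeta]$. Let $\tau_k$ be the automorphism $\zeta\mapsto\zeta^k$, and for $z\in K$ put
\[
z_k=\tau_k(z),\qquad \|z\|^2=p^{-1}\sum_{k=1}^n|z_k|^2 .
\]
If $z=\sum_{i=0}^{p-1}b_i\zeta^i$, then $\|z\|^2=\sum b_i^2-p^{-1}(\sum b_i)^2$. We write $\Nm$ for the absolute norm, $h$ for the absolute logarithmic Weil height, and $|\cdot|$ for the Euclidean norm of a vector. An element of $\cO$ is irreducible if it is not zero, not a unit, and not a product of two non-units.

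Let $\xi_i$, $i\in\Z/p\Z$, be independent with a common law $\mu$ on $\Z$ that does not depend on $p$, and set
\[
x=\sum_{i}\xi_i\zeta^i .
\]
Denote the variance of $\mu$ by $\sigma^2$ and its entropy by $H=-\sum_a\mu(a)\log\mu(a)$. We impose two conditions.

\begin{assumption}\label{as:1}
The support of $\mu$ is finite and is not contained in a coset of a proper subgroup of $\Z$.
\end{assumption}
\begin{assumption}\label{as:2}
$\sigma\ge1/2$ and $H\ge\frac12\log(8\sigma)$.
\end{assumption}

Assumption~\ref{as:1} prevents $x$ from having a fixed rational divisor. For large $\sigma$, Assumption~\ref{as:2} asks for about half of the largest entropy that the variance allows. It holds with equality for a fair coin.

\subsection{Irreducibility}
\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold. Then, as $p\to\infty$,
\[
\Prob(x\text{ is not irreducible in }\cO)=\Prob\Bigl(p\ \Big|\ \sum_i\xi_i\Bigr)+O(p^{-1}).
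\]
The right hand side is $(2\pi\sigma^2p)^{-1/2}+O(p^{-1})$ if the mean of $\mu$ is an integer, and is $O(p^{-1})$ otherwise.
\end{thm}

\subsection{Prime ideal factors}
The next result shows that irreducibility here is not explained by primality.

\begin{thm}\label{thm:primes}
Suppose that Assumption~\ref{as:1} holds. With probability $1-O(1/\log p)$, $x$ is divisible by at least $\frac1{21}\log p$ distinct prime ideals.
\end{thm}

\begin{rmrk}
By Theorems~\ref{thm:main} and~\ref{thm:primes}, the ideal $(x)$ typically has at least $p^{c}$ divisors for some $c>0$, and none of them is principal apart from $\cO$ and $(x)$.
\end{rmrk}

\subsection{The relative norm equation}
If $x=\alpha\beta$, then $y=\alpha\bar\beta$ satisfies $y\bar y=x\bar x$. For polynomials this device goes back to Ljunggren (1960) and Filaseta (1999), and it is the starting point of Kogler (2026). It leads us to the following step, in which the coefficients of $y$ are unrestricted.

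\begin{prop}\label{prop:norm}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold. There is $c>0$ such that, for large $p$ and with probability at least $1-e^{-cp}$, every $y\in\cO$ with $y\bar y=x\bar x$ is of the form $\pm\zeta^jx$ or $\pm\zeta^j\bar x$.
\end{prop}

The proof counts the possible ratios $\gamma=x/y$. The numerator of $\gamma$ divides $x$. There are only $e^{o(p)}$ ratios of bounded height, and each of their numerators divides $x$ with exponentially small probability. If the height is large, the numerator contains few short elements, so that $\gamma$ nearly determines $x$. In turn, $u=x+\bar y$ satisfies $u/\bar u=\gamma$, and $u$ and $\bar u$ have a very large common divisor. This allows us to recover $u$, up to $e^{o(p)}$ choices, from $u-\bar u$. The latter has only $m$ free coefficients, and it takes too few values to account for the entropy of $x$.

\section{Examples}\label{sec:ex}
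Let $\mu$ be uniform on $M\ge2$ consecutive integers. Then $H=\log M$ and $\sigma^2=(M^2-1)/12$, and the entropy condition reduces to $(3M^2-4)(M^2-4)\ge0$, which is true. Theorem~\ref{thm:main} gives
\[
\Prob(x\text{ is not irreducible})=
\begin{cases}
O(p^{-1}),& M\text{ even},\\[2pt]
\sqrt{6/(\pi(M^2-1)p)}+O(p^{-1}),& M\text{ odd}.
\end{cases}
\]
Thus the sum of a uniformly random set of $p$-th roots of unity is irreducible with probability $1-O(1/p)$. If the $\xi_i$ are random signs, then $x$ is twice such a sum, since $\sum_i\zeta^i=0$, and the conclusion applies to $x/2$.

\section{Conclusion}\label{sec:conc}
We have shown that cyclotomic integers of prime conductor with small random coefficients are almost always irreducible, in contrast with the behavior of large elements of a fixed field. Our results do not cover laws that violate Assumption~\ref{as:2}, such as a biased coin. That assumption enters only through the bound of Lemma~\ref{lem:W}, and we expect Theorem~\ref{thm:main} to hold without it. We have also not treated laws that vary with $p$, or composite conductors. For the latter, ramified primes of small norm can divide $x$ with positive probability, and the statement would have to be modified.

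\section*{References}
{\small
Amoroso, F. and Dvornicich, R. (2000). A lower bound for the height in abelian extensions. \emph{J. Number Theory}, 80:260--272.

Bary-Soroker, L., Koukoulopoulos, D., and Kozma, G. (2023). Irreducibility of random polynomials: general measures. \emph{Invent. Math.}, 233:1041--1120.

Bobkov, S. G. (2011). On Milman's ellipsoids and $M$-position of convex bodies. \emph{Contemp. Math.}, 545:23--33.

Breuillard, E. and Varj\'u, P. P. (2019). Irreducibility of random polynomials of large degree. \emph{Acta Math.}, 223:195--249.

Dobrowolski, E. (1979). On a question of Lehmer and the number of irreducible factors of a polynomial. \emph{Acta Arith.}, 34:391--401.

Elser, V. (2003). Bit retrieval: intractability and application to digital watermarking. arXiv:math/0309387.

Elser, V. (2016). The complexity of bit retrieval. arXiv:1601.03428.

Filaseta, M. (1999). On the factorization of polynomials with small Euclidean norm. In \emph{Number Theory in Progress}, vol.~1, 143--163. De Gruyter.

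Grayson, D. R. (1984). Reduction theory using semistability. \emph{Comment. Math. Helv.}, 59:600--634.

Harris, P. and Yin, J. (2026). Counting algebraic integers of bounded height in cyclotomic fields. arXiv:2606.15374.

Kogler, C. (2026). The Odlyzko--Poonen conjecture on irreducibility of random polynomials. arXiv:2609.26771.

Konyagin, S. V. (1999). On the number of irreducible polynomials with $0,1$ coefficients. \emph{Acta Arith.}, 88:333--350.

Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

Ljunggren, W. (1960). On the irreducibility of certain trinomials and quadrinomials. \emph{Math. Scand.}, 8:65--70.

Odlyzko, A. M. and Poonen, B. (1993). Zeros of polynomials with $0,1$ coefficients. \emph{Enseign. Math.}, 39:317--348.

Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.

Pisier, G. (1989). A new approach to several results of V. Milman. \emph{J. Reine Angew. Math.}, 393:115--131.

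Pollack, P. (2017). An elemental Erd\H os--Kac theorem for algebraic number fields. \emph{Proc. Amer. Math. Soc.}, 145:971--987.

Regev, O. and Stephens-Davidowitz, N. (2024). A reverse Minkowski theorem. \emph{Ann. of Math.}, 199:1--49.

R\'emond, P. (1966). \'Etude asymptotique de certaines partitions dans certains semi-groupes. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 83:343--410.

Rosenblatt, J. and Seymour, P. D. (1982). The structure of homometric sets. \emph{SIAM J. Algebraic Discrete Methods}, 3:343--350.
}

\appendix
\section*{Appendix}
\section{Proof of Theorem~\ref{thm:main}}
The deduction of Theorem~\ref{thm:main} from Proposition~\ref{prop:norm} follows the outline of Kogler (2026), with common divisors of $x$ and $\bar x$ in the place of reciprocal factors. The main work is the proof of the proposition, which occupies Appendices~\ref{app:aux} and~\ref{app:norm}.

Throughout, $p$ is large, and $c,C$ are positive constants that may change from line to line but do not depend on $p$. We use two standard facts.
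\begin{enumerate}
\item[(F1)] Every prime ideal of $\cO$ has norm at least $p$. Hence a nonzero $z\in\cO$ with $\max_k|z_k|\le Cp$ has at most $2p$ prime ideal factors, counted with multiplicity.
\item[(F2)] If $\gamma\in K$ and $\gamma\bar\gamma=1$, then all conjugates of $\gamma$ have modulus one. The numerator ideal $\fb_\gamma$ satisfies $(\gamma)=\fb_\gamma/\bar\fb_\gamma$ and $\Nm\fb_\gamma=e^{nh(\gamma)}$. If $\fb_\gamma=\cO$, then $\gamma=\pm\zeta^j$ by Kronecker's theorem.
\end{enumerate}

Let $\mathcal S$ be the event that $(x)=(\bar x)$. By (F2) it implies that $x=\pm\zeta^j\bar x$ for some $j$, that is, that $\xi_i\mp\xi_{j-i}$ does not depend on $i$. The indices contain $m$ disjoint pairs $\{i,j-i\}$, so
\begin{equation}\label{eq:S}
\Prob(\mathcal S)\le2p\,\bigl(\max_a\mu(a)\bigr)^{m-1}\le e^{-cp}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:S}, Proposition~\ref{prop:norm} and Lemma~\ref{lem:common} below, the following statements hold outside an event of probability $O(1/p)$: $\mathcal S$ does not occur, the conclusion of the proposition is true, and no prime ideal other than $(1-\zeta)$ divides both $x$ and $\bar x$. In particular, $x$ is not zero, a unit, or an associate of $1-\zeta$.

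Recall that $1-\zeta$ divides $x$ exactly when $p$ divides $\sum\xi_i$. In that case $x$ is reducible. Otherwise $x$ and $\bar x$ are coprime. Let $x=\alpha\beta$ and $y=\alpha\bar\beta$, so that $y\bar y=x\bar x$. If $y=\pm\zeta^jx$, then $(\beta)=(\bar\beta)$. If $y=\pm\zeta^j\bar x$, then $(\alpha)=(\bar\alpha)$. Thus one of the factors divides both $x$ and $\bar x$, and is a unit. This proves the first assertion.

The second follows from Hoeffding's inequality and, when the mean is an integer, from the local limit theorem with error $O(1/p)$ (Petrov, 1975, Chapter~VII).
\end{proof}

\subsection{Auxiliary lemmas}
For a nonzero ideal $\fa$, let $\Lambda=\{b\in\Z^p:\sum b_i\zeta^i\in\fa\}$. This lattice has index $\Nm\fa$ in $\Z^p$, is invariant under cyclic shifts, and contains $\mathbf 1=(1,\ldots,1)$. Let $\Xi\subset(-1/2,1/2]^p$ be the set of representatives of $\Lambda^*/\Z^p$, where $\Lambda^*$ is the dual lattice. By Fourier inversion and Assumption~\ref{as:1},
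\begin{equation}\label{eq:fourier}
\Prob(x\in\fa)=\frac1{\Nm\fa}\sum_{\eta\in\Xi}\operatorname Ee^{2\pi\mathbf i\langle\eta,\xi\rangle},
\qquad
\bigl|\operatorname Ee^{2\pi\mathbf i\langle\eta,\xi\rangle}\bigr|\le e^{-c|\eta|^2}.
\end{equation}
The first lemma plays the role of the equidistribution estimate in Konyagin (1999).

\begin{lemma}\label{lem:equi}
For every ideal $\fa$ coprime to $p$, $|\Prob(x\in\fa)-1/\Nm\fa|\le\exp(-p^{1/8})$.
\end{lemma}
\begin{proof}
If $|\eta|^2>p^{1/5}$ for all nonzero $\eta\in\Xi$, this follows from \eqref{eq:fourier}. Suppose then that some nonzero $\eta^0\in\Xi$ has $|\eta^0|^2\le p^{1/5}$. We show that both terms are small.

Let $t=2\lceil p^{1/8}\rceil$ and $b=\sum_{r=1}^t\varepsilon_r\mathbf e_{i_r}$, where the signs $\varepsilon_r$ and the indices $i_r$ are independent and uniform, and the $\mathbf e_i$ are the standard basis vectors. Then
\[
\delta:=\Prob(b\in\Lambda)=\frac1{\Nm\fa}\sum_{\eta\in\Xi}\Bigl(p^{-1}\sum_i\cos2\pi\eta_i\Bigr)^t .
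\]
All terms are nonnegative, so $\delta\ge1/\Nm\fa$. If $|\eta|^2\le p/(4\pi^2)$, the $t$-th power is at least $\exp(-4\pi^2t|\eta|^2/p)\ge e^{-c|\eta|^2}$. Hence \eqref{eq:fourier} gives $\Prob(x\in\fa)\le\delta+e^{-cp}$, and it suffices to prove that $\delta\le e^{-t}$.

If $b\in\Lambda$, then $\sum_r\varepsilon_r\eta^0_{i_r+j}\in\Z$ for all $j$. We claim that there is a set $E$, depending only on $\eta^0$ and with $|E|\le1+t^4p^{1/5}$, such that for each $r$ some $r'\ne r$ has $i_{r'}-i_r\in E$.

Suppose first that $|\eta^0_{i_0}|\ge1/t$ for some $i_0$. Taking $j=i_0-i_r$, we see that another term of the sum has modulus at least $t^{-2}$. So we may take $E=\{i:|\eta^0_{i_0+i}|\ge t^{-2}\}$.

Otherwise all the sums vanish. The vector $\eta^0$ is not constant, since it would then have order $p$ in a group of order $\Nm\fa$. Taking Fourier transforms, we get $\sum b_i\zeta^{ik}=0$ for some $k\not\equiv0$. Thus $b$ is constant, and $b=0$ because $t<p$. So we may take $E=\{0\}$.

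Join $r$ and $r'$ if $i_{r'}-i_r\in E\cup(-E)$. By the claim, on the event $b\in\Lambda$ this graph has no isolated vertex, and so it contains a forest with $t/2$ edges. There are at most $t^t$ such forests, and each is present with probability at most $(2|E|/p)^{t/2}$. Therefore $\delta\le(2t^2|E|/p)^{t/2}\le(Cp^{-1/20})^{t/2}\le e^{-t}$.
\end{proof}

In the next proof, the idea of conditioning on $x+\bar x$ is taken from the treatment of reciprocal factors in Kogler (2026).

\begin{lemma}\label{lem:common}
The probability that a prime ideal $\fp\ne(1-\zeta)$ divides both $x$ and $\bar x$ is $O(1/p)$.
\end{lemma}
\begin{proof}
Let $\fq$ be the prime of the real subfield below $\fp$. Then $\fq\cO$ equals $\fp$ or $\fp\bar\fp$, and it divides $x$. Its norm is $Q^2$, where $Q$ is the norm of $\fq$. We have $Q\equiv\pm1\pmod p$, and each value of $Q$ arises from at most $m$ primes. Hence $\sum_{\fq}Q^{-2}=O(1/p)$.

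Let $R$ be the diameter of the support of $\mu$, and $s=\lceil3\log_2p\rceil$. Call $\fq$ special if $\fq\cO$ contains a nonzero element $\sum b_i\zeta^i$ with $\sum|b_i|\le2Rs$. By (F1) there are at most $2p(2p+1)^{2Rs}\le\exp(C\log^2p)$ special primes. By Lemma~\ref{lem:equi}, their total contribution is $O(1/p)$.

For the other primes, condition on $\xi_0$ and on the unordered pairs $\{\xi_i,\xi_{-i}\}$. This fixes $x+\bar x$. Outside an event of probability $e^{-cp}$, we have $x+\bar x\ne0$ and at least $s$ of the pairs have unequal entries. If $x\in\fq\cO$, then $x+\bar x\in\fq\cO$, which leaves at most $2p$ candidates for $\fq$.

Condition further on the order within all pairs except $s$ unequal ones. There remain $2^s$ equally likely values of $x$. The difference of any two is nonzero and has the form $\sum b_i\zeta^i$ with $\sum|b_i|\le2Rs$. So at most one of them lies in $\fq\cO$ if $\fq$ is not special. These primes contribute at most $2p\,2^{-s}+e^{-cp}=O(p^{-2})$.
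\end{proof}

\section{Proof of Theorem~\ref{thm:primes}}
\begin{proof}
Let $\mathcal P$ be the set of prime ideals above rational primes $q\equiv1\pmod p$ with $p^{1/20}\le\log q\le p^{1/10}$. Each such $q$ splits into $n$ primes of norm $q$. By the Siegel--Walfisz theorem,
\[
\lambda:=\sum_{\fp\in\mathcal P}1/\Nm\fp=(1/20+o(1))\log p .
\]
Since $|\mathcal P|\le p\exp(p^{1/10})$, Lemma~\ref{lem:equi}, applied to members of $\mathcal P$ and to products of two of them, shows that the number of $\fp\in\mathcal P$ dividing $x$ has mean $\lambda+o(1)$ and variance at most $\lambda+o(1)$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Auxiliary lemmas for the relative norm equation}\label{app:aux}
\subsection{Short vectors in ideal lattices}
A lattice is stable if it has determinant one and each of its sublattices has determinant at least one. We need a version of the theorem of Regev and Stephens-Davidowitz (2024) with no logarithmic loss in the radius. It follows from their induction, combined with a theorem of Pisier (1989).

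\begin{lemma}\label{lem:RM}
For each $\varepsilon>0$ there is $r_\varepsilon>0$ with the following property. If a lattice $L$ of rank $n=p-1$ has an isometry of order $p$, then it has at most $e^{\varepsilon n}$ points of length at most $r_\varepsilon\sqrt n\,(\det L)^{1/n}$.
\end{lemma}
\begin{proof}
Scale $L$ to have determinant one. The canonical filtration of a lattice (Grayson, 1984) is preserved by its isometries. Since an isometry of order $p$ acts irreducibly on $L\otimes\mathbb Q$, the filtration is trivial, which means that $L$ is stable. We prove the bound for stable lattices of every rank $d$.

Let $\nu_s$ be the measure on $\R^d$ with density $s^{-d}e^{-\pi|z|^2/s^2}$, and let $\mathcal V(L)$ be the Voronoi cell, which is a symmetric convex body of volume one. The following facts are in Sections 2--4 of Regev and Stephens-Davidowitz (2024). The last one combines their first variation formula with a result of Bobkov (2011).
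\begin{enumerate}
\item[(a)] $\sum_{z\in L}e^{-\pi|z|^2/s^2}\le1/\nu_s(\mathcal V(L))$.
\item[(b)] The stable lattices of rank $d$ form a compact set, on which $\nu_s(\mathcal V(L))$ is continuous. If $L$ is on its boundary, there is a sublattice $L'$ of rank strictly between $0$ and $d$ such that $L'$ and $L/L'$ are stable and $\nu_s(\mathcal V(L))\ge\nu_s(\mathcal V(L'))\,\nu_s(\mathcal V(L/L'))$.
\item[(c)] If $L$ is a local minimum of $\nu_s(\mathcal V(L))$ among lattices of determinant one, then $\nu_s(\mathcal V(L))\ge\nu_s(A\mathcal V(L))$ for all $A\in\mathrm{SL}_d(\R)$.
\end{enumerate}
By Pisier's theorem on regular $M$-positions, there is an absolute constant $C$ such that every symmetric convex body $\mathcal V$ of volume one has an image $A\mathcal V$, $A\in\mathrm{SL}_d(\R)$, with the following property: for all $t\ge1$, the ball of radius $\sqrt d$ is covered by $e^{Cd/t}$ translates of $CtA\mathcal V$. Dilate this covering by $t$. The ball of radius $t\sqrt d$ has $\nu_1$-measure at least $1-1/(2\pi t^2)$, and translating a symmetric convex set does not increase its Gaussian measure. Hence
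\[
\nu_1(Ct^2A\mathcal V)\ge\bigl(1-1/(2\pi t^2)\bigr)e^{-Cd/t}.
\]
Taking $t$ large, we find $s=s(\varepsilon)$ such that $\nu_s(A\mathcal V)\ge e^{-\varepsilon d/2}$, whatever $d$ and $\mathcal V$ are.

It follows by induction on $d$ that $\nu_s(\mathcal V(L))\ge e^{-\varepsilon d/2}$ for all stable $L$. Indeed, we apply (b) to a minimizer on the boundary and (c) to one in the interior, and for $d=1$ the bound was just proved. By (a), the number of points of length at most $r\sqrt d$ is at most $\exp(\varepsilon d/2+\pi r^2d/s^2)$. We take $r_\varepsilon=s\sqrt{\varepsilon/(2\pi)}$.
\end{proof}

Given weights $a_k=a_{p-k}>0$, equip a nonzero ideal $\fa$ with the squared length $\sum_k|z_k|^2/a_k^2$. Multiplication by $\zeta$ is an isometry, so Lemma~\ref{lem:RM} applies. As the discriminant of $K$ has modulus $p^{n-1}$, the $n$-th root of the determinant is
\begin{equation}\label{eq:Delta}
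\Delta(\fa)=\Bigl(p^{(n-1)/2}\,\Nm\fa\Big/\prod_ka_k\Bigr)^{1/n}.
\end{equation}
In particular, $\Delta(\fa)\ge\frac12(\Nm\fa)^{1/n}$ if all $a_k\le\sqrt p$. The choice $a_k=\sqrt p$ gives the norm $\|\cdot\|$.

\subsection{Numbers of bounded height}
We use Frobenius congruences, as in the height bounds of Dobrowolski (1979) and Amoroso and Dvornicich (2000), but for many primes at once. Algebraic integers of bounded height in cyclotomic fields are counted by Harris and Yin (2026); the numbers that we need are not integers.

\begin{lemma}\label{lem:height}
For each fixed $h_0$, the number of $\gamma\in K$ with $h(\gamma)\le h_0$ is $e^{o(p)}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a difference equation.} By Mertens' estimates, there is a finite set of primes $\mathcal L$ with
\begin{equation}\label{eq:mertens}
\sum_{\ell\in\mathcal L}\frac{\log\ell}{3\ell}>h_0\Bigl(1+\sum_{\ell\in\mathcal L}\frac1\ell\Bigr).
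\end{equation}
Let $D$ be a large multiple of all $\ell\in\mathcal L$. Let $\mathcal A$ be the group of integer polynomials in $X_1$ and $X_\ell$, $\ell\in\mathcal L$, of degree at most $D$ in $X_1$ and at most $D/\ell$ in $X_\ell$. Denote its rank by $R$.

Let $\mathcal A_{\ell,j}$ consist of the multiples of $(X_1^\ell-X_\ell)^j$ in $\mathcal A$. For each $\ell$ these form a decreasing chain of saturated subgroups, and as $D\to\infty$,
\[
\frac1R\sum_{j\ge1}\operatorname{rank}\mathcal A_{\ell,j}
=\sum_{j=1}^{D/\ell}\frac{(D-j\ell+1)(D/\ell-j+1)}{(D+1)(D/\ell+1)}=(1+o(1))\frac D{3\ell}.
\]
The lattice $\mathcal A'=\sum_{\ell\in\mathcal L,\,j\ge0}\ell^{-j}\mathcal A_{\ell,j}$ therefore satisfies
\[
R^{-1}\log[\mathcal A':\mathcal A]=(1+o(1))D\sum_{\ell\in\mathcal L}\frac{\log\ell}{3\ell}.
\]
By Minkowski's theorem, it contains a polynomial $F\ne0$ whose coefficients have modulus at most $a=[\mathcal A':\mathcal A]^{-1/R}$.

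Let $p>\max\mathcal L$ and $h(\gamma)\le h_0$, and write $F[\gamma]$ for the value of $F$ at $X_1=\gamma$, $X_\ell=\tau_\ell\gamma$. At a place $v$ above $\ell\in\mathcal L$, the map $\tau_\ell$ is the Frobenius automorphism and $\ell$ is a uniformizer. Applying the Frobenius congruence to $\gamma$ or $1/\gamma$, whichever is integral at $v$, we get
\[
|\gamma^\ell-\tau_\ell\gamma|_v\le|\ell|_v\max(1,|\gamma|_v)^\ell\max(1,|\tau_\ell\gamma|_v).
\]
It follows that at every finite place
\[
|F[\gamma]|_v\le\max(1,|\gamma|_v)^D\prod_{\ell\in\mathcal L}\max(1,|\tau_\ell\gamma|_v)^{D/\ell}.
\]
At the infinite places the same bound holds with an extra factor $Ra$. If $F[\gamma]\ne0$, the product formula gives $0\le\log(Ra)+Dh_0(1+\sum1/\ell)$. Since $\log R=O(\log D)$, this contradicts \eqref{eq:mertens} for large $D$. After clearing denominators, we have a nonzero integer polynomial $F$, independent of $p$, with $F[\gamma]=0$ whenever $h(\gamma)\le h_0$.

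\emph{Step 2: counting its solutions.} Put $F_0=F$. Let $X_{\ell_i}$ be the variable of largest index that occurs in $F_i$, and let $F_{i+1}$ be the leading coefficient of $F_i$ in that variable. The sequence ends with a nonzero constant. So each $\gamma$ has an index $i$ with $F_i[\gamma]=0\ne F_{i+1}[\gamma]$, and it suffices to count the $\gamma$ with a given $i$.

Fix an integer $A\ge3$. Let $\mathcal B$ be the set of integers $\prod_{\ell\in\mathcal L}\ell^{e_\ell}$ with $0\le e_\ell<A$, and let $\mathcal B^\circ$ be the subset with all $1\le e_\ell\le A-2$. Assume that $p>\max\mathcal B$, and define $Y$ by $|\mathcal B|\log Y=(2h_0+1)p$.

Call a prime $q\in[Y,2Y]$ good for $\gamma$ if, at every prime above $q$, $\gamma$ is integral and $F_{i+1}[\gamma]$ is a unit. Both numbers have bounded height, so only $O(p/\log Y)=O(1)$ primes are not good. By the Siegel--Walfisz theorem, the number of primes $q\equiv1\pmod p$ in $[Y,2Y]$ tends to infinity. We may thus fix a list of $O(1)$ of them that contains a good prime for every $\gamma$. It suffices to count the $\gamma$ for which a given $q$ on the list is good.

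Fix a prime $\mathfrak Q$ above $q$, and define $f:\mathcal B\to\mathbb F_q$ by $f(t)=\tau_t\gamma\bmod\mathfrak Q$. This function determines $\gamma$. Indeed, if $\gamma'\ne\gamma$ gave the same function, then $\gamma-\gamma'$ would vanish at the $|\mathcal B|$ distinct primes $\tau_t^{-1}\mathfrak Q$. This would imply $|\mathcal B|\log Y\le nh(\gamma-\gamma')\le n(2h_0+\log2)$, which is false.

For $t\in\mathcal B^\circ$, apply $\tau_{t/\ell_i}$ to the equation $F_i[\gamma]=0$ and reduce modulo $\mathfrak Q$. We find that $f(t)$ is a root of a nonzero polynomial of degree at most $D$, whose coefficients are determined by the values of $f$ at the smaller integers $t\ell/\ell_i\in\mathcal B$, where $\ell\in\{1\}\cup\mathcal L$ and $\ell<\ell_i$. So the number of possible $f$ is at most
\[
(2Y)^{|\mathcal B\setminus\mathcal B^\circ|}D^{|\mathcal B|}
=\exp\Bigl((2h_0+1)\bigl(1-(1-2/A)^{|\mathcal L|}\bigr)p+O(1)\Bigr).
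\]
Since $A$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Recovering an element from its imaginary part}
Put $T=\log^4p$. For a fixed constant $C_0$ and $W\in\cO$, let $\mathcal U(W)$ be the set of nonzero $u\in\cO$ such that
\begin{equation}\label{eq:U}
\begin{gathered}
u-\bar u=W,\qquad\|u\|^2\le C_0p,\qquad h(u/\bar u)\le\tfrac13\log p,\\
\#\{k:|u_k|>T|W_k|\}\le p/\log^2p .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:decode}
$|\mathcal U(W)|\le e^{o(p)}$, uniformly in $W$.
\end{lemma}
\begin{proof}
Let $u\in\mathcal U(W)$. Then $W\ne0$ by the last condition, and $(Cp)^{-n}\le|u_k|\le Cp$ because $\Nm u\ge1$. Set $b_k=T|W_k|$ if $|u_k|\le T|W_k|$. Otherwise let $b_k$ be the least integer power of $2$ that is at least $|u_k|$. Put $a_k=\min(\sqrt p,b_k)$.

Given $W$, the number of possible weight vectors $(a_k)$ is at most $(Cp^2\log p)^{p/\log^2p}=e^{o(p)}$. Since $|W_k|\le2|u_k|$, we have $|u_k|\le b_k\le2T|u_k|$. Hence
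\[
\sum_k|u_k|^2/a_k^2\le n+\|u\|^2\le Cn,\qquad\prod_ka_k\le(2T)^n\Nm u .
\]

The ideal $\mathfrak g=(u,\bar u)$ divides $W$. By (F2), $\Nm\mathfrak g=e^{-nh(u/\bar u)}\Nm u\ge p^{-n/3}\Nm u$. Thus \eqref{eq:Delta} gives $\Delta(\mathfrak g)\ge p^{1/7}$.

Let $s=\lceil p/\sqrt{\log p}\,\rceil$. If $\mathfrak g$ has at most $s$ prime factors, counted with multiplicity, put $\mathfrak d=\mathfrak g$. Otherwise let $\mathfrak d$ be the product of $s$ of them, so that $\Delta(\mathfrak d)\ge\frac12p^{s/n}\ge\frac12e^{\sqrt{\log p}}$. In both cases $u\in\mathfrak d$, and $\Delta(\mathfrak d)\to\infty$ uniformly.

By (F1) applied to $W$, there are at most $\sum_{j\le s}\binom{2p}j=e^{o(p)}$ possibilities for $\mathfrak d$. Given $\mathfrak d$ and the weights, Lemma~\ref{lem:RM} leaves $e^{o(p)}$ possibilities for $u$.
\end{proof}

\subsection{Counting imaginary parts}
For $u\in\cO$ we can write $W=u-\bar u=\sum_{i=1}^mw_i(\zeta^i-\zeta^{-i})$ with $w\in\Z^m$. The matrix $S=(2p^{-1/2}\sin(2\pi ik/p))_{1\le k,i\le m}$ is orthogonal, and $\hat w=Sw$ satisfies $\hat w_k=2p^{-1/2}\operatorname{Im}u_k$. Let $V=4\sigma^2$, and let $\mathcal W$ be the set of $w\in\Z^m$ with
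\begin{equation}\label{eq:W}
|w|^2\le1.001\,Vm,\qquad\sum_{k=1}^me^{-2\hat w_k^2/V}\ge0.535\,m .
\end{equation}
The second condition says that $\hat w$ has more small entries than a Gaussian vector would have. The resulting saving is needed for a fair coin.

\begin{lemma}\label{lem:W}
Under Assumption~\ref{as:2}, $|\mathcal W|\le e^{(H-0.005)p}$.
\end{lemma}
\begin{proof}
Let $r=\lfloor0.535m\rfloor$. By \eqref{eq:W} and the multinomial theorem,
\begin{align*}
|\mathcal W|\,r^re^{-1.001m/3}
&\le\sum_{w\in\Z^m}e^{-|w|^2/(3V)}\Bigl(\sum_ke^{-2\hat w_k^2/V}\Bigr)^r\\
&\le\sum_{N_1+\cdots+N_m=r}\frac{r!}{\prod_kN_k!}\sum_{w\in\Z^m}e^{-w^\top Gw/(2V)},
\end{align*}
where $G=S^\top\operatorname{diag}(d_k)S$ and $d_k=\frac23+4\min(N_k,3)$. We have $G_{ii}\le13$ and
\[
G_{ii}=\frac2p\sum_kd_k-\frac2p\sum_kd_k\cos(4\pi ik/p).
\]
The first term is at most $\frac23+4(0.535)<2.81$. By Parseval's identity, the squares of the second terms have a bounded sum over $i$. So $G_{ii}\le3$ for all but $O(1)$ indices.

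Completing squares, we write $w^\top Gw=\sum_i\delta_i(w_i+l_i)^2$, where $l_i$ is a linear form in $w_{i+1},\ldots,w_m$. Here $0<\delta_i\le G_{ii}$ and $\prod\delta_i=\prod d_k$. By Poisson summation and $V\ge1$,
\[
\sum_{j\in\Z}e^{-\delta(j+l)^2/(2V)}\le(2\pi V/\delta)^{1/2}\sum_{j\in\Z}e^{-2\pi^2j^2/\delta}\qquad(l\in\R).
\]
The last sum is bounded for $\delta\le13$, and is less than $e^{0.003}$ for $\delta\le3$. Summing over $w_1,\ldots,w_m$ in turn, we obtain
\[
\sum_we^{-w^\top Gw/(2V)}\le C(2\pi V)^{m/2}e^{0.003m}\prod_kd_k^{-1/2}.
\]
We now drop the constraint $\sum N_k=r$, and use
\[
\sum_{j\ge0}\frac{(\frac23+4\min(j,3))^{-1/2}}{j!}
=\sqrt{\tfrac32}+\sqrt{\tfrac3{14}}+\tfrac12\sqrt{\tfrac3{26}}+\bigl(e-\tfrac52\bigr)\sqrt{\tfrac3{38}}<1.92 .
\]
As $r!/r^r=e^{-r+o(m)}$ and $\log1.92<0.6524$, it follows that
\begin{align*}
m^{-1}\log|\mathcal W|&\le\tfrac12\log(2\pi V)+0.3337-0.535+0.003+0.6524+o(1)\\
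&\le\tfrac12\log(2\pi V)+0.455 .
\end{align*}
Finally, $\frac12\log(2\pi V)=\log(8\sigma)+\frac12\log(\pi/8)\le2H-0.467$. Hence $\log|\mathcal W|\le(2H-0.012)m\le(H-0.005)p$.
\end{proof}

\section{Proof of Proposition~\ref{prop:norm}}\label{app:norm}
We first describe a typical coefficient vector. Let $\theta,\phi$ be independent uniform angles, and for $z\in\mathbb C$ define
\[
g(z)=\operatorname E\exp\bigl(-8|z|^2(\sin\theta+\sin\phi)^2/V\bigr).
\]
Let $\varepsilon_0>0$ be a small constant, to be chosen in Lemma~\ref{lem:shift}. We call $\xi$ typical if
\begin{equation}\label{eq:typ}
\begin{gathered}
\prod_i\mu(\xi_i)\le e^{-(H-0.001)p},\qquad\bigl|\|x\|^2-\sigma^2p\bigr|\le10^{-4}\sigma^2p,\\
\max_k|x_k|\le\varepsilon_0p,\qquad\sum_{k=1}^mg(x_k/\sqrt p)\ge0.5355\,m .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:typ}
$\xi$ is typical with probability at least $1-e^{-cp}$.
\end{lemma}
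\begin{proof}
The first three conditions follow from Hoeffding's inequality. For the fourth, write $\theta=\alpha+\psi$ and $\phi=\alpha-\psi$, with $\alpha,\psi$ independent and uniform. Then
\[
g(z)=\operatorname E\exp\bigl(-32\cos^2\psi\,(\operatorname{Im}ze^{\mathbf i\alpha})^2/V\bigr),
\]
so $g$ has bounded first and second derivatives.

By the central limit theorem, $x_k/\sqrt p$ converges in law, uniformly in $k$, to a circular complex Gaussian variable of variance $\sigma^2$. With $Z$ standard normal and independent of $\psi$, this gives
\[
\operatorname Eg(x_k/\sqrt p)\to\operatorname Ee^{-4Z^2\cos^2\psi}=\operatorname E(1+8\cos^2\psi)^{-1/2}=\frac1{\operatorname{AGM}(3,1)},
\]
by Gauss's formula for the arithmetic--geometric mean. Since $\operatorname{AGM}(3,1)\le(2+\sqrt3)/2$, the limit exceeds $0.5358$.

The linear map $\xi\mapsto(x_k/\sqrt p)_{k\le m}$ is a contraction. Thus, on a cube containing the range of $\xi$, the sum $\sum_kg(x_k/\sqrt p)$ is the difference of two convex functions with Lipschitz constants $O(\sqrt p)$; we may take the second to be $C|\xi|^2$. By Talagrand's inequality (Ledoux, 2001, Chapter~4), each of them deviates from its mean by more than $10^{-4}m$ with probability at most $e^{-cp}$.
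\end{proof}

\begin{lemma}\label{lem:shift}
Suppose that $\xi$ is typical, that $y\in\cO$ satisfies $y\bar y=x\bar x$, and that $x/\bar y$ is not a root of unity. Then there are $j,l$ such that $u=\zeta^jx+\zeta^l\bar y$ satisfies \eqref{eq:W} and the last condition in \eqref{eq:U}.
\end{lemma}
\begin{proof}
Choose $j,l$ independently and uniformly modulo $p$, and note that $u\ne0$. Put $\rho_k=|x_k|/\sqrt p$. Since $|y_k|=|x_k|$, we have
\[
u_k=|x_k|(e^{\mathbf i\theta_k}+e^{\mathbf i\phi_k}),\qquad\hat w_k=2\rho_k(\sin\theta_k+\sin\phi_k),
\]
where $\theta_k=\theta_k^0+2\pi jk/p$ and $\phi_k=\phi_k^0+2\pi lk/p$ for fixed $\theta_k^0,\phi_k^0$. For each $k$, the pair $(\theta_k,\phi_k)$ is uniform on a $p\times p$ grid in the torus.

The mean of $e^{-2\hat w_k^2/V}$ is therefore $g(x_k/\sqrt p)+O(\rho_k/p)$. So $m^{-1}\sum_ke^{-2\hat w_k^2/V}$ lies in $[0,1]$ and has mean at least $0.5355-o(1)$. It is at least $0.535$ with probability at least $10^{-3}$.

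Next,
\[
|w|^2=\sum_{k=1}^m4\rho_k^2\Bigl(1-\tfrac12\cos2\theta_k-\tfrac12\cos2\phi_k+\cos(\theta_k-\phi_k)-\cos(\theta_k+\phi_k)\Bigr).
\]
As functions of $(j,l)$, the cosines have mean zero and are pairwise orthogonal. Thus $|w|^2$ has mean $2\|x\|^2\le1.0002\,Vm$ and variance at most $C\sum\rho_k^4\le C\varepsilon_0^2p^2$. If $\varepsilon_0$ is small enough, Chebyshev's inequality shows that $|w|^2>1.001\,Vm$ with probability at most $10^{-4}$.

Lastly, $|W_k|/|u_k|=2|\sin((\theta_k+\phi_k)/2)|$ is less than $1/T$ with probability $O(1/T)$. By Markov's inequality, the last condition in \eqref{eq:U} fails with probability $O(1/\log^2p)$. So all three conditions hold for some $(j,l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
By Lemma~\ref{lem:typ}, we may restrict attention to typical $\xi$, for which $x\ne0$. Suppose that $y\in\cO$ satisfies $y\bar y=x\bar x$, and that neither $\gamma=x/y$ nor $\gamma'=x/\bar y$ is a root of unity.

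We first observe that $\fb_\gamma\fb_{\gamma'}$ divides $x$. At a given prime, let $a,a',b$ be the valuations of $x,\bar x,y$, so that $0\le b\le a+a'$. The valuation of $\fb_\gamma\fb_{\gamma'}$ is $(a-b)^++(b-a')^+$, which is at most $a$. By the arithmetic--geometric mean inequality, $\Nm x\le(Cp)^{n/2}$. After exchanging $y$ and $\bar y$ if necessary, we therefore have
\[
x\in\fb_\gamma,\qquad h(\gamma)\le\tfrac14\log(Cp)\le\tfrac13\log p .
\]
By Lemma~\ref{lem:RM} and \eqref{eq:Delta}, we can fix $h_0$ so large that an ideal of norm at least $e^{nh_0}$ contains at most $e^{0.001p}$ elements $z$ with $\|z\|^2\le2\sigma^2p$. We distinguish two cases.

\emph{Case 1: $h(\gamma)>h_0$.} Choose $u=\zeta^jx+\zeta^l\bar y$ as in Lemma~\ref{lem:shift}. Substituting $\bar x=y\bar y/x$, we find that
\[
\bar u=\zeta^{-j-l}\,(y/x)\,u,\qquad\text{that is,}\qquad u/\bar u=\zeta^{j+l}\gamma .
\]
Also $\|u\|\le2\|x\|$. Hence $u\in\mathcal U(W)$, with $C_0=8\sigma^2$, for some $W$ whose coefficient vector lies in $\mathcal W$. By Lemmas~\ref{lem:decode} and~\ref{lem:W}, at most $e^{(H-0.005+o(1))p}$ values of $\gamma$ arise in this way.

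For each of them, $\fb_\gamma$ contains at most $e^{0.001p}$ possible values of $x$. Each value of $x$ comes from $O(1)$ vectors $\xi$, since these differ by multiples of $\mathbf 1$. Each typical $\xi$ has probability at most $e^{-(H-0.001)p}$. The probability of Case~1 is thus at most $e^{-(0.003-o(1))p}$.

\emph{Case 2: $h(\gamma)\le h_0$.} By Lemma~\ref{lem:height} there are $e^{o(p)}$ such $\gamma$, so it is enough to show that $\Prob(x\in\fb_\gamma)\le e^{-cp}$ for each of them, with $c>0$ independent of $\gamma$.

Amoroso and Dvornicich (2000) proved that a nonzero element of an abelian extension of $\mathbb Q$ that is not a root of unity has height at least $(\log5)/12>0.13$. Hence $e^{0.13n}\le\Nm\fb_\gamma\le e^{h_0n}$.

We apply \eqref{eq:fourier} with $\fa=\fb_\gamma$. The orthogonal projection $L$ of $\Lambda^*$ onto $\mathbf 1^\perp$ is the dual of $\Lambda\cap\mathbf 1^\perp$, and the latter has determinant at most $\sqrt p\,\Nm\fb_\gamma$. So $(\det L)^{1/n}\ge e^{-h_0}/2$, and the cyclic shift acts on $L$ as an isometry of order $p$.

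A vector $\eta\in\Xi$ is determined by its projection together with $\langle\eta,\mathbf 1\rangle$, which is an integer of modulus at most $p$. Let $\kappa=r_{0.1}e^{-h_0}/4$. By Lemma~\ref{lem:RM}, at most $(2p+1)e^{0.1n}$ vectors $\eta\in\Xi$ satisfy $|\eta|\le\kappa\sqrt p$. Therefore
\[
\Prob(x\in\fb_\gamma)\le(2p+1)e^{-0.03n}+e^{-c\kappa^2p}.
\]
This settles Case~2, and the proposition follows.
\end{proof}

\end{document}
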